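\documentclass[a4paper,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dgam}{\dot\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\kap}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\vy}{\mathbf y}
\newcommand{\fp}{\operatorname{f.p.}}

\begin{document}

\title{Dynamical stability of mechanical phase coexistence in sheared fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integrating factor maps a non-local constitutive relation onto a particle in a potential and thereby determines the steady shear-banded flows. It does not say which of these flows survive, because the time evolution is not a gradient flow of the resulting action. Here we show that the mechanical picture nevertheless decides stability. We treat every reflection-symmetric constitutive relation of second order with a positive interfacial coefficient, in a planar gap of any width. If the period of the fictitious particle grows with its amplitude, every state with more than one interface is unstable. Away from folds, a state with one interface has a real spectrum, and it is stable exactly when its stress decreases with the applied strain rate. The period condition always holds in Dhont's shear-thinning model and in Speck's model of a solid coexisting with its sheared melt. In wide gaps, we prove that the state selected by the generalized Maxwell construction is stable for general constitutive curves. Finally, we construct a fluid that violates the period condition and whose banded state loses stability through an oscillatory mode, so the condition cannot be dropped.
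\end{abstract}

\maketitle

\section{Introduction}

A fluid whose stress falls as it is sheared faster cannot sustain uniform flow in a wide gap~\cite{yerushalmi}. Many complex fluids respond by forming bands that carry the same stress $\bar\sig$ at different strain rates $\dgam$~\cite{olmsted08,divoux}. The bulk constitutive curve leaves $\bar\sig$ open. Its value is fixed by gradient terms in the stress, which resolve the interface between the bands~\cite{dhont,lu}.

Building on the mechanical theory of interfaces of Aifantis and Serrin~\cite{aifantis} and on related work for active matter~\cite{wittkowski,solon}, Speck has formulated this selection as a mechanical phase transition~\cite{speck}. An integrating factor turns the condition of uniform stress into an Euler-Lagrange equation, and the associated conserved energy yields the coexisting strain rates. This construction is static. The same equation has solutions with one, two, or many interfaces, as well as solutions describing critical nuclei. In equilibrium, the free energy tells us which of them persist. Away from equilibrium there is no such guarantee. In non-reciprocal mixtures, for instance, states obtained from a generalized Maxwell construction can be unstable against oscillations~\cite{greve}.

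Stability is well understood when the dynamics dissipates a free energy, as it does for a constant interfacial coefficient. Carr, Gurtin, and Slemrod showed that non-monotonic profiles are then never local minimizers~\cite{cgs}. Pogan, Scheel, and Zumbrun related stability in such quasi-gradient systems to derivatives of the period and of conserved quantities~\cite{psz}. Less is known without a free energy. Sign changes of an Evans function detect instabilities but do not establish stability~\cite{oh}. For a variable interfacial coefficient, Politi and Misbah found from a formal long-wavelength expansion that symmetric periodic patterns coarsen if their period grows with their amplitude~\cite{politi}. For other models of shear banding, a potential has been derived close to the critical point~\cite{sato}, and a piecewise linear flow curve has been analyzed exactly~\cite{dubbeldam}.

Here we extend the theory of Ref.~\cite{speck} from the existence of banded states to a necessary and sufficient condition for their stability. We need no small parameter, no symmetry between the bands, and no Lyapunov functional. The integrating factor does not make the linearized dynamics self-adjoint, but it factorizes it into first-order steps with positive weights. This brings the problem within reach of the theory of total positivity of Gantmacher and Krein~\cite{gk,pinkus}. The walls spoil positivity, and we show that their entire effect is contained in a static $2\times2$ matrix.

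\section{Theory}

\subsection{Constitutive relation and dynamics}

The fluid has mass density $\rho$ and velocity $u(z,t)$, and it fills the gap $0<z<L$. The strain rate is $\dgam=u_z$, where the subscript $z$ denotes a spatial derivative. Momentum balance and wall conditions read
\begin{equation}
  \rho\,\partial_tu=\sig_z, \qquad u(0)=0, \quad u(L)=\dgam_\text{a}L, \quad \dgam_z(0)=\dgam_z(L)=0,
  \label{eq:dyn}
\end{equation}
with applied strain rate $\dgam_\text{a}$. We admit any smooth constitutive relation
\begin{equation}
  \sig=S(\dgam,\dgam_z,\dgam_{zz}), \qquad \kap\equiv-\frac{\partial S}{\partial\dgam_{zz}}>0,
  \label{eq:S}
\end{equation}
that is even in $\dgam_z$. The main example is
\begin{equation}
  \sig=\sig_0(\dgam)-\kap(\dgam)\dgam_{zz}+\zeta(\dgam)\dgam_z^2.
  \label{eq:cr}
\end{equation}
For $\zeta=0$ this is the relation of Refs.~\cite{dhont,speck}. For constant $\kap$ and $\zeta$ and cubic $\sig_0$, the evolution of $\dgam$ is that of Active Model B in one dimension~\cite{wittkowski}.

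We first recall the static theory of Eq.~\eqref{eq:cr}~\cite{aifantis,solon,speck}. Define functions $m>0$, $v$, and $\phi$ of $\dgam$ through $m'/m=-2\zeta/\kap$, $v'=m/\kap$, and $\phi'=v'\sig_0$. A steady state has uniform stress $\bar\sig$, and along its profile
\begin{equation}
  E=\frac m2\dgam_z^2+U(\dgam), \qquad U\equiv\bar\sig v-\phi,
  \label{eq:E}
\end{equation}
is constant. The profile is thus a stationary point of the action $\mathcal S=\int\dd z\,(m\dgam_z^2/2-U)$. Under Eq.~\eqref{eq:dyn}, however,
\begin{equation}
  \rho\frac{\dd\mathcal S}{\dd t}=-\int\dd z\,\left[v'\sig_z^2+v''\dgam_z(\sig-\bar\sig)\sig_z\right].
\end{equation}
The second term has no definite sign, so the usual free-energy argument is available only if $v$ is linear.

We return to the general relation~\eqref{eq:S}. The equation $S=\bar\sig$ is of second order and invariant under reflection. By uniqueness, the zeros of $\psi\equiv\dgam_z$ in a non-uniform solution are simple, and the solution is even about each of them. A banded state therefore consists of $n$ monotonic pieces of length $\ell=L/n$, which are mirror images of each other. We call each piece a \emph{lap} and count it as one interface. The substitution $(\dgam,\sig)\to(-\dgam,-\sig)$ maps the class~\eqref{eq:S} to itself, so we may assume that the first lap is increasing. Its amplitude is $\Delta\dgam=\dgam(\ell)-\dgam(0)$. In analogy with a spring, we call the state \emph{soft} if
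\begin{equation}
  \left.\frac{\partial\ell}{\partial\Delta\dgam}\right|_{\bar\sig}>0.
  \label{eq:soft}
\end{equation}
For Eq.~\eqref{eq:cr}, this means that the period of the particle in the potential $U$ grows with $E$.

Now perturb the velocity by $w(z)e^{st}$. The perturbations $g$ of the strain rate and $p$ of the stress obey
\begin{equation}
  g=w_z, \qquad p=\cL g\equiv-\kap g_{zz}+bg_z+ag, \qquad \rho sw=p_z,
  \label{eq:lin}
\end{equation}
with $w=g_z=0$ at both walls. Here $a=\partial S/\partial\dgam$ and $b=\partial S/\partial\dgam_z$ are evaluated along the profile. About the ends of each lap, $\kap$ and $a$ are even and $b$ is odd. The growth rates $s$ form a discrete set, and we count them with algebraic multiplicity.

We call a state stable if all $\operatorname{Re}s<0$ and unstable if some $\operatorname{Re}s>0$. Equation~\eqref{eq:dyn} is parabolic and its right-hand side is a smooth map from $H^4$ to $L^2$, so the principle of linearized stability applies (Sec.~9.1 of Ref.~\cite{lunardi}). Stable states thus attract all sufficiently small $H^4$ perturbations compatible with the wall conditions at an exponential rate, and unstable states are nonlinearly unstable.

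Our main result is the following.

\medskip\noindent\textbf{Stability criterion.} \emph{Consider a soft steady state of Eqs.~\eqref{eq:dyn} and~\eqref{eq:S} with $n$ interfaces.
\begin{enumerate}
\item If $n\geq2$, the state is unstable.
\item If $n=1$, let $\dd\dgam_\text{a}/\dd\bar\sig$ be the slope of its branch of steady states at fixed $L$. If the slope is negative, all growth rates are real and negative. If it is positive, all growth rates are real and exactly one is positive.
\end{enumerate}}

The sign is opposite to that of the familiar criterion for uniform flow. The remainder of this section contains the proof.

\subsection{Integrating factor}

Differentiating $S=\bar\sig$ gives $\cL\psi=0$. Along the profile, we define $m(z)>0$ and $v(z)$ through
\begin{equation}
  m_z=-mb/\kap, \qquad v_z=m\psi/\kap.
\end{equation}
These functions exist for every $S$ and reduce to the previous ones for Eq.~\eqref{eq:cr}. Both are even about the ends of each lap. Multiplying $p=\cL g$ by the integrating factor $v_z$ and using $\cL\psi=0$ yields
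\begin{equation}
  v_zp=-\partial_z\left[m(\psi g_z-\psi_zg)\right].
  \label{eq:if}
\end{equation}
On the first lap, we introduce two coordinates that increase from $0$ to $1$ and a positive measure,
\begin{equation}
  X=\frac{\dgam-\dgam(0)}{\Delta\dgam}, \qquad Y=\frac{v-v(0)}{\Delta v}, \qquad
  \dd\nu=\frac{\Delta\dgam\,\Delta v}{m\psi^2}\dd z,
\end{equation}
where $\Delta v=v(\ell)-v(0)$. With $x\equiv\Delta\dgam\,g/\psi$ and $y\equiv m(\psi g_z-\psi_zg)/\Delta v$, Eq.~\eqref{eq:lin} becomes the cycle
\begin{equation}
  \dd w=x\,\dd X, \qquad \dd x=y\,\dd\nu, \qquad \dd y=-p\,\dd Y, \qquad \dd p=\rho sw\,\dd z.
  \label{eq:cycle}
\end{equation}
In the self-adjoint case one has $X=Y$. We will only use that both coordinates are increasing.

The cycle is singular at the ends of the lap. At a distance $\eps$ from an end, $\dd\nu/\dd z=\text{const}/\eps^2+O(1)$, while $X$, $Y$, and $y$ are constant up to $O(\eps^2)$. Moreover,
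\begin{equation}
  x=\frac{\text{const}}{\eps}+\hat x+O(\eps), \qquad \hat x\equiv\Delta\dgam\,\frac{g_z}{\psi_z}\bigg|_\text{end}.
\end{equation}
The wall condition $g_z=0$ thus reads $\hat x=0$. We denote by $\fp\int$ the finite part of an integral over the lap, i.e., the limit of $\int_\eps^{\ell-\eps}$ after dropping the term proportional to $1/\eps$. We also write $X_+=X$ and $X_-=1-X$, and likewise $Y_\pm$. Integrating $X_\pm\dd x$ by parts gives
\begin{equation}
  \fp\!\int X_-y\,\dd\nu=[w]-\hat x(0), \qquad
  \fp\!\int X_+y\,\dd\nu=\hat x(\ell)-[w],
  \label{eq:parts}
\end{equation}
where $[w]=w(\ell)-w(0)$.

\subsection{Static response}

The central object is the matrix
\begin{equation}
  B_{ij}\equiv-\fp\!\int X_iY_j\,\dd\nu, \qquad i,j\in\{-,+\}.
  \label{eq:B}
\end{equation}
The products $X_+Y_-$ and $X_-Y_+$ vanish at both ends. The off-diagonal integrals therefore converge in the ordinary sense, and
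\begin{equation}
  B_{+-}<0, \qquad B_{-+}<0.
  \label{eq:off}
\end{equation}
For $s=0$, the stress $p$ is constant. Then $y=y_-Y_-+y_+Y_+$ with a constant vector $\vy=(y_-,y_+)$, and Eq.~\eqref{eq:parts} gives
\begin{equation}
  p=y_--y_+, \qquad (B\vy)_-=\hat x(0)-[w], \qquad (B\vy)_+=[w]-\hat x(\ell).
  \label{eq:static}
\end{equation}
Since $\psi_z(0)>0>\psi_z(\ell)$, the definitions of $y$ and $\hat x$ imply
\begin{equation}
  g(0)=-C_1y_-, \qquad g(\ell)=C_2y_+, \qquad g_z(\ell)=-C_3\hat x(\ell)
  \label{eq:ends}
\end{equation}
with positive constants $C_k$.

Nearby laps form a smooth family parametrized by $\dgam(0)$ and $\bar\sig$. A variation within this family is a static solution with $p=\delta\bar\sig$, $g_z(0)=0$, and $g_z(\ell)=-\psi_z(\ell)\delta\ell$. Adding the last two relations in Eq.~\eqref{eq:static}, we obtain $\Delta\dgam\,\delta\ell=\sum_{ij}B_{ij}y_j$. At fixed stress $y_-=y_+$, and by Eq.~\eqref{eq:ends} this common value is a positive multiple of the change in amplitude. Hence the state is soft if and only if
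\begin{equation}
  \beta\equiv\sum_{ij}B_{ij}>0.
\end{equation}
For $\beta\neq0$, the implicit function theorem provides a branch of laps with fixed $\ell$, parametrized by $\bar\sig$. Along it, $B\vy=[w](-1,1)^T$ with $[w]=\ell\,\delta\dgam_\text{a}$. Multiplying by the adjugate of $B$ and subtracting the two components, we find
\begin{equation}
  \ell\,\frac{\dd\dgam_\text{a}}{\dd\bar\sig}=-\frac{\det B}{\beta}.
  \label{eq:slope}
\end{equation}

In the next three subsections we prove the following statements. They hold for every non-uniform steady state, whether soft or not.
\begin{enumerate}
\item[(A)] Let $n=1$ and $\det B\neq0$. At most two growth rates lie off the negative real axis. If a diagonal entry of $B$ is positive, there is at most one. If in addition $\det B>0$, there is none.
\item[(B)] If $\det B<0$, or if $n$ is even, there is a real positive growth rate.
\item[(C)] If $n\geq3$ and both diagonal entries of $B$ are non-negative, the state is unstable.
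\end{enumerate}

Together they imply the stability criterion. Indeed, $\beta>0$ and Eq.~\eqref{eq:off} force at least one diagonal entry to be positive. For $n=1$, the claim then follows from (A), (B), and Eq.~\eqref{eq:slope}. For $n\geq2$, statement (B) covers even $n$ and the case $\det B<0$. If $\det B\geq0$, then $B_{--}B_{++}\geq B_{-+}B_{+-}>0$, so both diagonal entries are positive and (C) covers odd $n$.

\subsection{Real spectrum}

To prove (A), we compute the Green function. Consider $p_z=-f$ with a continuous load $f$ and with $w=\hat x=0$ at both ends. Let $G(\xi,\xi')=\min(\xi,\xi')-\xi\xi'$ be the Green function of a string of unit length. Integrating the first three relations of Eq.~\eqref{eq:cycle} gives
\begin{equation}
  y=\sum_iy_iY_i-\int_0^\ell\dd z'\,G(Y,Y(z'))f(z'), \qquad
  w(z)=-\int G(X(z),X)\,y\,\dd\nu.
\end{equation}
No boundary terms arise in the second formula because $Gx=O(\eps)$. We define
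\begin{equation}
\begin{gathered}
  K_0(z,z')=\int G(X(z),X)\,G(Y,Y(z'))\,\dd\nu, \\
  P_i(z)=\int G(X(z),X)\,Y_i\,\dd\nu, \qquad
  Q_j(z')=\int X_j\,G(Y,Y(z'))\,\dd\nu.
\end{gathered}
\end{equation}
These functions are continuous up to the walls, since $G(\cdot,\xi)\leq\xi(1-\xi)$ and both $X_-X_+$ and $Y_-Y_+$ are integrable with respect to $\nu$. The wall conditions and Eq.~\eqref{eq:parts} require $(B\vy)_j=-\int\dd z'\,Q_jf$. For $\det B\neq0$ the solution is therefore unique, so that $s=0$ is not a growth rate. It is given by the continuous kernel
\begin{equation}
  K(z,z')=K_0(z,z')+\sum_{ij}P_i(z)(B^{-1})_{ij}Q_j(z').
  \label{eq:K}
\end{equation}
Setting $f=-\rho sw$ shows that the growth rates are the zeros of the Fredholm determinant $\det(1+\rho sK)$.

A matrix is totally non-negative if all its minors are non-negative, and strictly totally positive if they are all positive. We use the following classical facts~\cite{gk,pinkus}.
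\begin{enumerate}
\item[(i)] For increasing arguments, the matrices $[G(\xi_k,\xi_l')]$ are totally non-negative.
\item[(ii)] Every totally non-negative matrix is a limit of strictly totally positive ones.
\item[(iii)] The eigenvalues of a strictly totally positive matrix are positive and simple. They are strictly interlaced by those of the submatrix obtained by deleting the first (or the last) row and column.
\end{enumerate}
The wall term in Eq.~\eqref{eq:K} is controlled by the next statement.

\medskip\noindent\textbf{Lemma.} \emph{Let $\Gamma$ be totally non-negative, with rows and columns labeled $(-,1,\dots,N,+)$. Let $A$ be its inner $N\times N$ block, $P$ the $N\times2$ block in the outer columns, and $Q$ the $2\times N$ block in the outer rows. Let $B$ be any invertible real $2\times2$ matrix with $B_{-+}=-\Gamma_{-+}$ and $B_{+-}=-\Gamma_{+-}$. Then $A+PB^{-1}Q$ has at most two eigenvalues outside $[0,\infty)$. It has at most one if a diagonal entry of $B$ is positive, and none if in addition $\det B>0$.}

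\medskip\noindent\emph{Proof.} By (ii) and the continuity of eigenvalues, we may assume that $\Gamma$ is strictly totally positive. Reversing the order of rows and columns if necessary, we may also assume that $B_{--}>0$ whenever a diagonal entry is positive. Let $\theta_1>\dots>\theta_N>0$ be the zeros of $\chi_0(\theta)=\det(\theta-A)$. The characteristic polynomial of $A+PB^{-1}Q$ is
\begin{equation}
  \chi(\theta)=\chi_0(\theta)\frac{\det\cB(\theta)}{\det B}, \qquad
  \cB(\theta)\equiv B-Q(\theta-A)^{-1}P.
  \label{eq:chi}
\end{equation}

Write $Q_-(\theta-A)^{-1}P_-=\sum_kd_k/(\theta-\theta_k)$. The characteristic polynomial of the submatrix of $\Gamma$ with labels $(-,1,\dots,N)$ equals $\chi_0\,[\theta-\Gamma_{--}-\sum_kd_k/(\theta-\theta_k)]$. By (iii), it has the sign $(-1)^k$ at $\theta_k$, which means $d_k>0$. Consequently $\cB_{--}$ has a zero $\mu_k\in(\theta_{k+1},\theta_k)$ for each $k=1,\dots,N-1$. If $B_{--}>0$, it has a further zero $\mu_0>\theta_1$.

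For the off-diagonal entry, the Schur complement formula gives
\begin{equation}
  -\chi_0\,\cB_{-+}=\det\begin{pmatrix}Q_-&\Gamma_{-+}\\ A-\theta&P_+\end{pmatrix}.
\end{equation}
At $\theta=0$, the matrix on the right is a submatrix of $\Gamma$. Each entry $-\theta$ lies just below the diagonal, so its sign cancels the sign of its cofactor. Every coefficient of this polynomial is thus a sum of minors of $\Gamma$, and the polynomial is positive for $\theta>0$. The same holds for $-\chi_0\,\cB_{+-}$.

It follows that $\det\cB(\mu_k)=-\cB_{-+}\cB_{+-}<0$. Since $\chi_0(\mu_k)$ alternates in sign, so does $\chi(\mu_k)$. This yields $N-2$ positive zeros of $\chi$, and $N-1$ if $B_{--}>0$. If also $\det B>0$, then $\det\cB$ changes sign between $\mu_0$ and infinity, which yields the last zero.\hfill$\square$

\medskip
To apply the lemma, let $h=\ell/(N+1)$ and $z_k=kh$. Form $\Gamma$ by integrating products of the row functions $X_-,\,hG(X(z_k),X),\,X_+$ and the column functions $Y_-,\,G(Y,Y(z_l)),\,Y_+$ with respect to $\nu$ over $[\eps,\ell-\eps]$. We have $X_-=\lim_{\xi\to0}G(\xi,X)/\xi$ and $X_+=\lim_{\xi\to1}G(\xi,X)/(1-\xi)$, and likewise for $Y_\pm$. Because $X$ and $Y$ both increase with $z$, fact (i) and the integral form of the Cauchy-Binet formula show that $\Gamma$ is totally non-negative.

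We take the off-diagonal entries of the matrix $B$ in the lemma from $\Gamma$, and its diagonal entries from Eq.~\eqref{eq:B}. As $\eps\to0$, only $\Gamma_{--}$ and $\Gamma_{++}$ diverge, and these do not enter $A+PB^{-1}Q$. This matrix converges to $K_N=[hK(z_k,z_l)]$, which therefore obeys the bounds of the lemma. Finally, for a continuous kernel $\det(1+\rho sK_N)\to\det(1+\rho sK)$ locally uniformly in $s$ as $N\to\infty$~\cite{bornemann}. Hurwitz's theorem on the domain $\mathbb C\setminus(-\infty,0]$ completes the proof of (A).

\subsection{Growing modes}

For (B) we use the standard parity argument for an Evans function, cf.\ Ref.~\cite{oh}. Solutions of Eq.~\eqref{eq:lin} with $w(0)=g_z(0)=0$ are odd about $z=0$ and depend linearly on $g(0)$ and $p(0)$. For real $s$, consider the Jacobians
\begin{equation}
  D_1(s)=\frac{\partial(g_z(\ell),w(\ell))}{\partial(g(0),p(0))}, \qquad
  D_2(s)=\frac{\partial(g(\ell),p(\ell))}{\partial(g(0),p(0))}.
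\end{equation}
At a zero of $D_1$, some solution $w\neq0$ is also odd about $\ell$, and it satisfies the wall conditions for every $n$. At a zero of $D_2$, some solution is even about $\ell$, and it satisfies the wall conditions for every even $n$. Using $\vy$ as intermediate variables, Eqs.~\eqref{eq:static} and~\eqref{eq:ends} give
\begin{equation}
  D_1(0)=\frac{C_3}{C_1}\det B, \qquad D_2(0)=-\frac{C_2}{C_1}<0.
  \label{eq:D0}
\end{equation}

It remains to show that $D_1$ and $D_2$ are positive for large $s$. At a real zero of either function, integration by parts over the lap yields
\begin{equation}
  \rho s\int\dd z\,w^2=-\int\dd z\,\left[\kap g_z^2+(\kap_z+b)gg_z+ag^2\right].
\end{equation}
Together with $\int\dd z\,g^2=-\int\dd z\,wg_z$ and Young's inequality, this bounds $s$ from above. The bound is uniform along the linear interpolation between $\cL$ and $-\partial_z^2$, so the signs at large $s$ are the same for both operators. For $-\partial_z^2$ there is no zero with $s>0$, and direct integration gives $D_1(0)=\ell^2$ and $D_2(0)=1$. Both signs are therefore positive, and (B) follows from the intermediate value theorem.

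\subsection{Multiple interfaces}

The parity argument does not settle odd $n$, for which the growing modes can come in pairs. We prove (C) through a sum rule instead. Extend the profile, and with it $X$ and $Y$, to an even function of period $2\ell$. Let $M(s)$ propagate the vector $(w,g,g_z,p)$ from $0$ to $2\ell$, and set
\begin{equation}
  F(s)=\det[M(s)-\omega], \qquad \omega=e^{2\pi i/n}.
\end{equation}
A zero of $F$ gives a solution with $w(z+2\ell)=\omega w(z)$. Then $w(z)-w(-z)$ is odd and has period $2L$, so it satisfies the wall conditions. It does not vanish identically, because its two terms have different multipliers $\omega^{\pm1}$ for $n\geq3$. Every zero of $F$ is thus a growth rate.

For $s=0$, the function $y=y_-Y_-+y_+Y_+$ is periodic. The difference $w(z+2\ell)-w(z)$ is therefore a solution with $y=0$, that is, a periodic function $\alpha_-X_-+\alpha_+X_+$. In particular, $M_0\equiv M(0)$ obeys $(M_0-1)^2=0$, and $F(0)\neq0$.

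To find $\alpha_\pm$, subtract from $w$ a combination of $1$ and $X$ so that $w(0)=g_z(0)=0$. This changes neither $y$ nor the difference, and it makes $w$ odd. Evaluating the difference and its second derivative at $z=-\ell$ gives $\alpha_+=2w(\ell)$ and $\alpha_+-\alpha_-=2\hat x(\ell)$. With Eq.~\eqref{eq:static},
\begin{equation}
  w(z+2\ell)-w(z)=2\left[(B\vy)_+X_-(z)-(B\vy)_-X_+(z)\right].
\end{equation}
The static solution that starts from $(w,g,g_z,p)=(0,0,0,1)$ at a point $z$ has $\vy=(Y_+(z),-Y_-(z))$. For this solution $w(z+2\ell)=-2R(z)$, where
\begin{equation}
  R\equiv B_{++}X_-Y_-+B_{--}X_+Y_+-B_{+-}X_-Y_+-B_{-+}X_+Y_-.
\end{equation}

The growth rate enters the first-order system only through the term $\rho sJ$, where the traceless matrix $J$ feeds the component $w$ into $p_z$. If $T(z)$ is the propagator from $0$ to $z$ at $s=0$, variation of constants gives $M'(0)=\rho M_0\int_0^{2\ell}\dd z\,T^{-1}JT$. We have just shown that $\operatorname{tr}[(M_0-1)T^{-1}JT]=-2R$. Moreover, $(M_0-1)^2=0$ implies
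\begin{equation}
  (M_0-\omega)^{-1}M_0=\frac1{1-\omega}+\frac{M_0-1}{4\sin^2(\pi/n)}.
\end{equation}
These relations determine $F'(0)/F(0)=\operatorname{tr}[(M_0-\omega)^{-1}M'(0)]$. Since Eq.~\eqref{eq:lin} is of fourth order, $F$ is entire of order at most $1/4$. Hadamard's theorem then gives $F(s)=F(0)\prod_k(1-s/s_k)$, and we arrive at the sum rule
\begin{equation}
  \sum_k\frac1{s_k}=-\frac{F'(0)}{F(0)}=\frac{\rho}{\sin^2(\pi/n)}\int_0^\ell\dd z\,R.
  \label{eq:sum}
\end{equation}
If both diagonal entries of $B$ are non-negative, Eq.~\eqref{eq:off} shows that $R>0$ inside the lap. At least one $s_k$ must then have a positive real part. This proves (C) and completes the proof of the stability criterion.

\section{Illustrations}

\subsection{Shear-thinning fluid and sheared melt}

Both models studied in Ref.~\cite{speck} have $\zeta=0$ and $\kap=m/[1+(\dgam\tau)^2]$, so that $v=\dgam+\tau^2\dgam^3/3$. For Dhont's shear-thinning fluid~\cite{dhont} and for the solid coexisting with its melt, the potentials are, respectively,
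\begin{align}
  U&=\bar\sig v-\frac{\eta_0}2\dgam^2-\frac{\eta_\infty\tau^2}4\dgam^4, \\
  U&=(\bar\sig-\sig_\text{eq})v+\frac{|\alpha|}2(\dgam-\dgam_0)^2-\frac{\eta_\infty\tau^2}4(\dgam-\dgam_0)^4.
\end{align}
At every stress, both are quartic polynomials with a negative leading coefficient. Monotonicity of the period in such a well is known~\cite{schaaf}. We give a short proof because we need the underlying expansion again below.

A lap oscillates about a minimum of $U$ lying between two maxima. Measuring the strain rate $q$ from the minimum, in a suitable direction, we have
\begin{equation}
  U=U_0+cr^2, \qquad r\equiv q\sqrt{1-c_1q-c_2q^2},
\end{equation}
with $c>0$, $c_1\geq0$, and $c_2>0$. The inverse function $q(r)$ is analytic between the two maxima and solves $q=r(1-c_1q-c_2q^2)^{-1/2}$. Iterating this equation shows that all its Taylor coefficients are non-negative and that the cubic one is positive. By Pringsheim's theorem, the radius of convergence extends at least to the maximum at positive $r$. With $r_E^2=(E-U_0)/c$, Eq.~\eqref{eq:E} gives
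\begin{equation}
  \int_0^\ell\dd z\,q^{2j}=\sqrt{\frac m{2c}}\int_{-\pi/2}^{\pi/2}\dd\vartheta\,
  \left[q^{2j}\frac{\dd q}{\dd r}\right]_{r=r_E\sin\vartheta}.
  \label{eq:series}
\end{equation}
For every $j\geq0$, this is a non-constant power series in $E-U_0$ with non-negative coefficients. The case $j=0$ shows that every lap is soft.

The criterion therefore applies to all non-uniform steady states of both models, for all parameters and gap widths. \emph{Apart from fold points, the stable ones are exactly the single-interface states on descending parts of their flow curve $\bar\sig(\dgam_\text{a})$.}

The slope can be evaluated at the center of the coexistence region. At the coexistence stress $\sig_*$, both potentials are even in $q=\dgam-\dgam_0$~\cite{speck}. For the shear-thinning fluid with $\lambda=\eta_0/\eta_\infty>9$, one has $(\dgam_0\tau)^2=(\lambda-3)/2$, $\sig_*=3\eta_\infty\dgam_0$, and $c=\eta_\infty(\lambda-9)/4$. For the melt, $\sig_*=\sig_\text{eq}$ and $c=|\alpha|/2$. At this stress there is exactly one increasing lap of each length
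\begin{equation}
  L>L_\text{c}=\pi\sqrt{m/(2c)},
\end{equation}
and its mean strain rate is $\dgam_\text{a}=\dgam_0$.

Consider $I(E,\bar\sig)=\int\dd\dgam\,q\sqrt{2m(E-U)}$, which obeys $\partial_EI=\int\dd z\,q$ and $\partial_{\bar\sig}I=-\int\dd z\,qv$. At $\sig_*$, the first of these vanishes for all $E$. The change of $E$ along the branch thus drops out, and
\begin{equation}
  L\frac{\dd\dgam_\text{a}}{\dd\bar\sig}=\partial_{\bar\sig}\partial_EI
  =-\partial_E\int_0^\ell\dd z\,\left[(1+\tau^2\dgam_0^2)q^2+\frac{\tau^2}3q^4\right]<0
\end{equation}
by Eq.~\eqref{eq:series}. This banded state is stable for every $L>L_\text{c}$, however large the viscosity contrast.

\subsection{Maxwell construction in a wide gap}

Now let $\sig_0$, $\kap>0$, and $\zeta$ in Eq.~\eqref{eq:cr} be arbitrary smooth functions. We assume only that the generalized Maxwell construction has a non-degenerate solution. That is, at some stress $\sig_*$ the potential $U$ has two maxima $\dgam_-<\dgam_+$ of equal height with $U''<0$, and it is lower in between. We show that \emph{for every $\dgam_\text{a}\in(\dgam_-,\dgam_+)$ and all sufficiently large $L$, there is a stable single-interface state with a real spectrum, whose stress is exponentially close to $\sig_*$.} The existence part follows the approach of Ref.~\cite{cgs}.

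For $\bar\sig$ near $\sig_*$, let $U_\pm(\bar\sig)$ be the heights of the two maxima and set $\eps_\pm=U_\pm-E>0$. At $\sig_*$ we have $\dd U_\pm/\dd\bar\sig=v(\dgam_\pm)$. Hence $\eps_\pm$ can replace $(E,\bar\sig)$ as coordinates, and $\bar\sig$ is a function of $\eps_+-\eps_-$ with positive derivative. We define band widths $\ell_\pm$ through $\eps_\pm=\exp(-2k_\pm\ell_\pm)$ in fixed units, where $k_\pm^2=\sig_0'(\dgam_\pm)/\kap(\dgam_\pm)$.

Let $f(\dgam)$ be smooth. Near either maximum, the Morse lemma provides a coordinate $r$, depending smoothly on $\bar\sig$, in which $U=U_\pm-r^2$. This neighborhood contributes
\begin{equation}
  \int_{\sqrt{\eps_\pm}}^{r_0}\frac{H(r,\bar\sig)\,\dd r}{\sqrt{r^2-\eps_\pm}}
\end{equation}
to $\int\dd z\,f$, where $H$ is smooth and $H(0,\sig_*)=f(\dgam_\pm)/k_\pm$. Substituting $r=\sqrt{\eps_\pm}\cosh\vartheta$ shows that the contribution equals $-\frac12H(0,\bar\sig)\ln\eps_\pm+O(1)$. Its derivative with respect to $\ln\eps_\pm$ at fixed $\bar\sig$ tends to $\frac12\int_0^{r_0}\dd r\,\partial_rH-\frac12H(r_0,\bar\sig)=-\frac12H(0,\bar\sig)$. Its derivative with respect to $\bar\sig$ is $O(\ell_\pm)$, whereas $\partial\bar\sig/\partial\ell_\pm=O(\eps_\pm)$. The rest of the lap contributes a smooth function of $\eps_\pm$. Altogether,
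\begin{equation}
  \int_0^\ell\dd z\,f=f(\dgam_-)\ell_-+f(\dgam_+)\ell_++\mathcal R_f(\ell_-,\ell_+).
  \label{eq:lever}
\end{equation}
As $\ell_\pm\to\infty$ with their ratio bounded above and below, the remainder $\mathcal R_f$ stays bounded and its gradient tends to zero.

We apply Eq.~\eqref{eq:lever} to $f=1$ and $f=\dgam$. For large $L$, the contraction principle gives a solution of $\ell=L$ and $\int\dd z\,\dgam=\dgam_\text{a}L$ whose widths $\ell_\pm$ lie within $O(1)$ of the lever rule. In particular, $\eps_\pm$ and $\bar\sig-\sig_*$ are exponentially small in $L$.

Raising $E$ at fixed stress increases both $\ell_\pm$ and hence $\ell$, so the state is soft. Raising $\dgam_\text{a}$ at fixed $L$ increases $\ell_+$ and decreases $\ell_-$. This lowers $\eps_+-\eps_-$ and therefore $\bar\sig$, and the criterion gives stability. The stress plateau thus has an exponentially small negative slope, and it is this sign that certifies stability. States built from two or more such laps are unstable.

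\subsection{An oscillatory instability}

One might suspect that the real spectrum reflects a hidden gradient structure, and that softness is merely a technical assumption. We now construct a counterexample to both ideas. It has $\zeta=0$, and so belongs to the class of Ref.~\cite{speck}. We set $m=\rho=1$.

Choose any smooth functions $\psi(z)>0$ and $\kap(z)>0$ on $(0,L)$ such that, close to each wall, $\psi$ is proportional to the distance from the wall and $\kap=1$. Set $\dgam=\dgam(0)+\int_0^z\dd z'\,\psi$ and $\sig_0=\bar\sig+\kap\psi_z$. Eliminating $z$ gives smooth functions $\sig_0(\dgam)$ and $\kap(\dgam)$, which are constant near the extreme strain rates and can be continued smoothly beyond them. The chosen profile is a single-interface steady state of this fluid.

For a small parameter $\eps$, define $\tilde w=\eps^2w$, $\tilde x=\eps g/\psi$, $\tilde y=\psi g_z-\psi_zg$, and $\tilde s=s/\eps^2$. The cycle~\eqref{eq:cycle} becomes
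\begin{equation}
  \tilde w_z=\eps\psi\tilde x, \qquad \tilde x_z=\frac{\eps}{\psi^2}\tilde y, \qquad
  \tilde y_z=-\frac\psi\kap p, \qquad p_z=\tilde s\tilde w.
  \label{eq:scaled}
\end{equation}
We build the interior from layers with constant $\psi$ and $\kap$. For $c>0$ and $\eps\to0$, their propagators converge to the following elementary steps:
\begin{center}
\begin{tabular}{c|ccc|l}
layer & \ thickness\ \ & $\psi$ & $\kap$ & \ limiting step \\ \hline
$\mathsf X_c$ & $c\eps$ & \ $\eps^{-2}$\ & \ $\eps^{-2}$\ & \ $\tilde w\to\tilde w+c\tilde x$ \\
$\mathsf N_c$ & $c\eps$ & $\eps$ & $1$ & \ $\tilde x\to\tilde x+c\tilde y$ \\
$\mathsf Y_c$ & $c\eps$ & $1$ & $\eps$ & \ $\tilde y\to\tilde y-cp$ \\
$\mathsf Z_c$ & $c$ & $1$ & $\eps^{-1}$ & \ $p\to p+c\tilde s\tilde w$
\end{tabular}
\end{center}

At each wall we place a layer of thickness $c\eps$ with $\kap=1$, across which $\psi$ varies linearly between $0$ and $\eps$. In these layers $\cL=-\partial_z^2$. On the left, the solution with $w=g_z=0$ at the wall leaves the layer with $(\tilde w,\tilde x,\tilde y)\to(0,g(0),-g(0)/c)$. On the right, $\eps g_z=\tilde y-\tilde x/c$ at the entrance of the layer, and the changes of $\eps g_z$ and $\tilde w$ across it vanish with $\eps$. Each wall layer thus acts as a step $\mathsf N_{-c}$ with the outer conditions $\tilde w=\tilde x=0$.

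We smooth all junctions over intervals so short that the coefficients of Eq.~\eqref{eq:scaled} change by less than $\eps$ in $L^1$. This does not affect the limits, which are locally uniform in $\tilde s$.

For $|\delta|\leq1/10$, we arrange the layers from left to right as
\begin{equation}
  \mathsf N_{-1},\ \mathsf Y_1,\ \mathsf N_5,\ \mathsf X_1,\ \mathsf Z_1,\ \mathsf N_1,\ \mathsf X_1,\ \mathsf Y_1,\ \mathsf Z_1,\ \mathsf N_1,\ \mathsf X_1,\ \mathsf Y_{1/34},\ \mathsf N_{-34/(65-\delta)}.
\end{equation}
Starting from $(\tilde y,p)=(1,0)$ and $(0,1)$, the values of $(\tilde w,\tilde x,\tilde y)$ before the last step are, respectively,
\begin{equation}
  \left(15-4\tilde s,\ 6-4\tilde s,\ \frac{34-149\tilde s}{34}\right), \qquad
  \left(5\tilde s-19,\ 5\tilde s-8,\ \frac{186\tilde s-69}{34}\right).
\end{equation}
After the last step, the determinant of the two pairs $(\tilde w,\tilde x)$ is
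\begin{equation}
  \tilde s-6-\frac{\tilde s^2+65\tilde s-389}{65-\delta}
  =-\frac{\tilde s^2+\delta\tilde s+1-6\delta}{65-\delta}.
  \label{eq:hopf}
\end{equation}
Its zeros are non-real and have real part $-\delta/2$.

Up to a non-zero factor independent of $\tilde s$, the function $D_1$ converges to Eq.~\eqref{eq:hopf}, uniformly in $\delta$. For sufficiently small fixed $\eps$, the smooth model therefore has a pair of non-real growth rates close to these zeros, and $\det B\neq0$ by Eq.~\eqref{eq:D0}. By (A), all other growth rates are real and negative. Statement (A) also excludes a positive diagonal entry, so $\beta<0$, and (B) gives $\det B>0$. By Eq.~\eqref{eq:slope}, the flow curve ascends for all $|\delta|\leq1/10$.

For $\delta=1/10$, the banded state is thus stable although its flow curve ascends. For $\delta=-1/10$, it is unstable against growing oscillations, and no fold occurs in between. The linearization of a gradient flow with a symmetric positive mobility has a real spectrum. The dynamics of this fluid is therefore not such a gradient flow for any functional, even though its steady states derive from an action.

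\section{Conclusions}

We have shown that the mechanical description of shear banding determines stability as well as coexistence. For soft states, the number of interfaces and the slope of the flow curve decide the outcome, as they would if a free energy existed. This settles the stability of all non-degenerate banded states in the two models of Ref.~\cite{speck}, and it gives the generalized Maxwell construction a dynamical justification in wide gaps. The role of self-adjointness is taken over by total positivity, which needs only the sign of the integrating factor. Without softness, all but at most two growth rates of a non-degenerate single interface remain real and negative, but those two can produce an oscillatory instability.

Our analysis concerns local stability against perturbations that depend on $z$ alone, with a stress that responds instantaneously. It does not rank the banded state against a metastable uniform flow. Nor does it address undulations of the interface, which can be unstable in viscoelastic models~\cite{fielding}. The constitutive curve in our counterexample has many extrema, and we do not know whether oscillations are possible for a curve with a single descending segment.

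\end{document}
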